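\documentclass{amsart}
\usepackage{amssymb,amsmath,euscript}

\def\dR{{\mathbb R}} \def\dC{{\mathbb C}} \def\dZ{{\mathbb Z}}
\def\dT{{\mathbb T}} \def\dH{{\mathbb H}}
\def\cA{{\EuScript A}} \def\cH{{\EuScript H}} \def\cG{{\EuScript G}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{An indefinite Laplacian with an arbitrary interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet problem for $-\Div\sgn\nabla$ is ill posed in $H^1_0$ whenever the two signs meet along a piece of a Lipschitz hypersurface. We decide whether this is so for every interface. In the plane it is: an index obstruction makes the problem ill posed for every measurable partition. In dimensions $n\geq3$ it is not: any smooth closed connected interface can be changed in an arbitrarily thin layer, keeping both phases connected, so that $-\Div\sgn\nabla$ becomes an isomorphism from $H^1_0$ onto $H^{-1}$. In three dimensions every measurable partition is still ill posed for some contrast between $1/2$ and $2$.
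\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\dR^n$, $n\geq 2$, be a bounded domain which is divided, up to a null set, into two measurable sets $\Omega_+$ and $\Omega_-$ of positive measure. By the interface $\Sigma$ we mean the set of points in $\Omega$ all of whose neighbourhoods meet both $\Omega_\pm$ in positive measure. It is not empty, since $\Omega$ is connected. For a contrast $\kappa>0$ consider
\begin{equation}\label{A}
 \cA_\kappa u=-\Div(\varepsilon_\kappa\nabla u),\qquad
 \varepsilon_\kappa(x)=\begin{cases}1,&x\in\Omega_+,\\-\kappa,&x\in\Omega_-,\end{cases}
\end{equation}
as an operator from $H^1_0(\Omega)$ to $H^{-1}(\Omega)$. For a smooth closed interface $\cA_\kappa$ is Fredholm exactly when $\kappa\neq1$, and for this reason $\kappa=1$ is called the critical contrast. We ask whether it is critical for \emph{every} interface, or whether some geometry makes $\cA_1=-\Div\sgn\nabla$ well posed. The answer depends on the dimension.

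In the plane no geometry helps. Without any regularity assumption on $\Omega_\pm$, there is a singular sequence for $\cA_1$ concentrating at each point of $\Sigma$ (Theorem~\ref{index}). For $n\geq3$, on the other hand, we construct connected open sets $\Omega_\pm$, whose common boundary has measure zero, such that
\begin{equation}\label{iso}
 \cA_1:H^1_0(\Omega)\to H^{-1}(\Omega)\quad\text{is an isomorphism}.
\end{equation}
The interface can be placed in any neighbourhood of a given smooth one (Theorem~\ref{main}). The critical indefinite Laplacian is then selfadjoint on its natural domain in $H^1_0(\Omega)$, has compact resolvent, and is the norm resolvent limit of the noncritical and of the lossy operators. There is a universal limit to this effect: for $n=3$, and for all even $n$, every point of every interface carries a singular sequence for some
\begin{equation}\label{window}
 \kappa\in\Big[\frac1{n-1},\,n-1\Big].
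\end{equation}

The theory for smooth interfaces goes back to \cite{CS85,BDR99}. Corners turn the critical value into an interval containing $1$, see \cite{BDR99,BCC12,PP17}, and Lipschitz interfaces with $\kappa\neq1$ are treated in \cite{BP23}. For $\kappa=1$, Behrndt and Krej\v{c}i\v{r}\'ik \cite{BK18} found a selfadjoint realization on a symmetric rectangle by leaving $H^1_0(\Omega)$. They showed that $0$ is an eigenvalue of infinite multiplicity, and that individual eigenpairs are limits of noncritical and lossy ones. Selfadjoint realizations for general smooth interfaces were constructed in \cite{CPP19}. Their resolvent is compact for strictly convex interfaces in dimensions $n\geq3$ (see also \cite{N16}), while their essential spectrum may also be all of $\dR$ \cite{P26}. In none of these cases does \eqref{iso} hold, because a rescaling at a point with a tangent plane produces a singular sequence. The most general result of this type known to us is due to Jung \cite{J26}, for $n=2,3$. It gives criticality of $\kappa=1$ on the closure of the Lipschitz part of an interface whose singular set has capacity zero. Rescaling to a half-space is not available for a general partition, and Theorem~\ref{main} shows that the conclusion can then fail.

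The expression \eqref{A} describes a dielectric in contact with a metal or a metamaterial in the quasistatic regime, and singular sequences correspond to surface plasmons of arbitrarily short wavelength. For $n=3$ the endpoints of \eqref{window} are the dipole resonances of a spherical cavity and of a ball. In terms of the spectral parameter of the Neumann--Poincar\'e operator, defined through Poincar\'e's variational problem \cite{KPS07,J26}, the results read as follows. In the plane the essential spectrum always contains $0$. In space it always meets $[-1/6,1/6]$, but it need not contain $0$. We do not know whether \eqref{window} is optimal for $n\geq3$, and we make no claim about it for odd $n\geq5$.

The proof of \eqref{window} uses standard index theory. We move a small Bott element from a density point of $\Omega_+$ to one of $\Omega_-$ and compute a spectral flow, or for $n=3$ a parity, in two ways. A topological origin of surface waves at a flat interface was proposed on different grounds in \cite{BLLN19}. The construction of \eqref{iso} separates $\Omega_\pm$ by a fictitious third material and then removes it by repeated dilute homogenization. This follows the idea by which Milton \cite{M85} realized Bruggeman's effective medium. Homogenization with coefficients of both signs is studied in \cite{BDT19}. What has to be added here is a bound for the inverse which survives infinitely many steps, although the limit has contrast exactly $1$.

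Section~\ref{Sec.loc} contains a localization principle and three model problems. The index obstruction is proved in Section~\ref{Sec.index}. In Section~\ref{Sec.aux} we introduce the third material and show how to reduce its volume. Section~\ref{Sec.main} completes the proof of \eqref{iso} and discusses the associated selfadjoint operator.

\section{Well-posed coefficients and three model problems}\label{Sec.loc}

Let $O$ be $\Omega$, $\dR^n$ or the torus $\dT=\dR^n/\dZ^n$. We denote by $\Gamma_O$ the orthogonal projection in $L^2(O)^n$ onto the closure of $\nabla C_c^\infty(O)$, and write $\Gamma=\Gamma_{\dR^n}$. For $n\geq3$ the elements of $\ran\Gamma$ are the gradients of functions in $\dot H^1(\dR^n)\subset L^{2n/(n-2)}(\dR^n)$. The space $H^1_0(\Omega)$ is normed by $\|\nabla u\|$, so that $\|\Div f\|_{H^{-1}(\Omega)}=\|\Gamma_\Omega f\|$. For a real $a\in L^\infty(O)$ put
\begin{equation*}
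 T_a=\Gamma_O\,a\upharpoonright\ran\Gamma_O,\qquad
 m(a)=\inf_{\|\nabla u\|=1}\|T_a\nabla u\|.
\end{equation*}
We call $a$ \emph{well posed} if $m(a)>0$. As $T_a$ is selfadjoint, this means that $T_a$ is invertible. One has $|m(a)-m(a')|\leq\|a-a'\|_\infty$, and on $\dR^n$ the number $m(a)$ is invariant under dilations and rigid motions. The operator $T_a$ is Fredholm if and only if there is no \emph{singular sequence}, that is, no sequence with $\|\nabla u_k\|=1$, $\nabla u_k\rightharpoonup0$ and $T_a\nabla u_k\to0$.

In the rest of this section $n\geq3$, and $O$ is $\Omega$ or $\dR^n$. We say that a bounded sequence of real coefficients $a_k$ is \emph{regular at} $x_0\in O$ if there are
\begin{itemize}
\item a diffeomorphism $\Psi$ defined near some $y_0\in\dR^n$, with $\Psi(y_0)=x_0$ and $d\Psi(y_0)$ orthogonal, and
\item a bounded sequence of real $c_k\in L^\infty(\dR^n)$ with $\inf_k m(c_k)>0$,
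\end{itemize}
such that $a_k\circ\Psi=c_k$ on a fixed neighbourhood of $y_0$ for all large $k$.

\begin{lemma}\label{loc}
Let $(a_k)$ be regular at $x_0$, and let $\nabla u_k\in\ran\Gamma_O$ satisfy $\nabla u_k\rightharpoonup0$, $a_k\nabla u_k\rightharpoonup0$ and $T_{a_k}\nabla u_k\to0$. Then $\nabla u_k\to0$ in $L^2$ on a neighbourhood of $x_0$.
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{cut}
 \int a\nabla(\zeta u)\cdot\nabla\varphi
 =\int a\nabla u\cdot\nabla(\zeta\varphi)-\int\varphi\,a\nabla u\cdot\nabla\zeta+\int a\,u\,\nabla\zeta\cdot\nabla\varphi
\end{equation}
with $a=a_k$, $u=u_k$ and a smooth cut-off $\zeta$ equal to $1$ near $x_0$. By the assumptions and Rellich's theorem, all three terms on the right tend to zero, uniformly for $\varphi$ in a bounded subset of $H^1_{\rm loc}$. Hence $\tilde u_k=(\zeta u_k)\circ\Psi$ satisfies $\Gamma(c_kG\nabla\tilde u_k)\to0$, where $G=|\det d\Psi|\,(d\Psi^\top d\Psi)^{-1}$. Since $G(y_0)=I$, we can choose the support of $\zeta$ so small that $|c_k(G-I)|\leq\frac12\inf_jm(c_j)$ on the support of $\tilde u_k$. Then $\nabla\tilde u_k\to0$.
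\end{proof}

Write $x=(x',x_n)$ and let $H=\{x_n<0\}$ and $Z=\{|x'|<1\}$. The next lemma is an instance of the $T$-coercivity method of \cite{BCC12}.

\begin{lemma}\label{cyl}
Let $\beta>1$ and let $E$ be $H$ or $Z$. The coefficient $a$ equal to $-1$ on $E$ and to $\beta$ on $\dR^n\setminus E$ is well posed.
\end{lemma}

\begin{proof}
For $u\in C_c^\infty(\dR^n)$ define $Ru$ on $E$ by $u(x',-x_n)$ if $E=H$, and by $u(x'/|x'|^2,x_n)$ if $E=Z$. Let $p$ and $q$ be the $L^2$-norms of $\nabla u$ outside and inside $E$, respectively. Then $\|\nabla Ru\|_{L^2(E)}\leq p$. For $E=Z$ this holds because the change of variables gives $|\nabla'u|^2$ the weight $|x'|^{6-2n}$ and $|\partial_nu|^2$ the weight $|x'|^{2-2n}$, and both are at most $1$ for $|x'|>1$. Put $\varphi=u$ outside $E$ and $\varphi=2Ru-u$ in $E$. Then $\|\nabla\varphi\|\leq3\|\nabla u\|$ and
\begin{equation*}
 {\rm Re}\int a\nabla u\cdot\nabla\bar\varphi\geq\beta p^2+q^2-2pq.
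\end{equation*}
The right hand side is a positive definite form in $(p,q)$.
\end{proof}

We now fix three geometric objects. The first is a smooth domain $D\Subset\Omega$ with connected boundary, together with a collar $D_h=\{0<\dist(x,D)<h\}$ so thin that $D_h\Subset\Omega$ is a smooth domain. The second is an ellipsoid. The third is a smooth open set $J\supset H\cup Z$, obtained from $H\cup Z$ by rounding the edge inside the ball $|x|<2$. It models a wire attached to a wall.

\begin{proposition}\label{models}
For all but countably many $\beta>1$ the following coefficients are well posed:
\begin{itemize}
\item[{\rm (i)}] on $\Omega$, the coefficient equal to $-1$ on $D$, to $\beta$ on $D_h$, and to $1$ elsewhere;
\item[{\rm (ii)}] on $\dR^n$, the coefficient equal to $-1$ on the ellipsoid and to $\beta$ elsewhere;
\item[{\rm (iii)}] on $\dR^n$, the coefficient equal to $-1$ on $J$ and to $\beta$ elsewhere.
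\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1.} We show that $T_a$ is Fredholm for every $\beta>1$. Suppose that $(u_k)$ is a singular sequence. By Lemma~\ref{cyl} for $H$, the constant sequence $a$ is regular at every point, so $\nabla u_k\to0$ in $L^2_{\rm loc}$. In (i) and (ii) the coefficient is a positive constant outside a compact set, and this contradicts $\int a|\nabla u_k|^2\to0$.

In case (iii) we may cut off $u_k$ so that it vanishes on any fixed ball $|x|<R$. Let $\theta$ be the angle between $x$ and the positive $x_n$-axis, and let
\begin{equation*}
 \zeta=f\big(N^{-1}\log\log(1/\theta)\big)\quad\text{for }\theta<1/e,\qquad\zeta=0\quad\text{otherwise}.
\end{equation*}
Here $f$ is smooth with values in $[0,1]$, $f=0$ on $(-\infty,1]$ and $f=1$ on $[2,\infty)$. Since $n-1\geq2$, the Hardy--Leray inequality
\begin{equation*}
 \int_{S^{n-1}\cap\{\theta<1/e\}}\frac{|\varphi|^2}{\theta^2\log^2\theta}\leq C\|\varphi\|^2_{H^1(S^{n-1})}
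\end{equation*}
holds. Together with Hardy's inequality in $\dR^n$ it gives $\|\varphi\nabla\zeta\|\leq CN^{-1}\|\nabla\varphi\|$ on $\dot H^1(\dR^n)$. For $R=R(N)$ large, $a$ agrees with the coefficient of $Z$ on the support of $\zeta u_k$, and with that of $H$ on the support of $(1-\zeta)u_k$. Thus \eqref{cut} and Lemma~\ref{cyl} yield
\begin{equation*}
 1\leq\limsup_{k\to\infty}\big(\|\nabla(\zeta u_k)\|+\|\nabla((1-\zeta)u_k)\|\big)\leq C'/N
\end{equation*}
with $C'$ independent of $N$. This is impossible for large $N$.

\smallskip\noindent
{\it Step 2.} It remains to count the $\beta$ with $\ker T_a\neq\{0\}$. Let $X$ be the region on which the value $\beta$ is prescribed. Suppose that $T_a\nabla u=0$ and $\nabla u=0$ on $X$. In (ii) and (iii) the identity $\int a|\nabla u|^2=0$ gives $u=0$. In (i), $u$ equals a constant $c$ on $D_h$. Testing with $1_D(u-c)$ gives $\nabla u=0$ on $D$, and then the same identity gives $u=0$. So nonzero kernel elements have nonzero restrictions to $X$. Subtracting the two equations shows that the restrictions belonging to different $\beta$ are orthogonal in $L^2(X)^n$. This space is separable, and the claim follows.
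\end{proof}

\section{An index obstruction for arbitrary interfaces}\label{Sec.index}

In this section $\Omega_\pm$ are arbitrary measurable sets as in the introduction. We call $\kappa$ \emph{critical at} $x_0$ if there are $u_k\in H_0^1(\Omega)$, with supports shrinking to $x_0$, such that $\|\nabla u_k\|=1$ and $\cA_\kappa u_k\to0$ in $H^{-1}(\Omega)$. Such a sequence is singular, so $\cA_\kappa$ is then not Fredholm.

We first recall three notions from index theory. All paths and homotopies are norm continuous.

(a) For orthogonal projections with compact difference let
\begin{equation*}
 \ind(\Pi,\Pi')=\dim\ker(\Pi-\Pi'-1)-\dim\ker(\Pi-\Pi'+1).
\end{equation*}
The eigenvalues of $\Pi-\Pi'$ in $(-1,1)$ are symmetric about $0$, with multiplicities \cite{ASS94}. Hence the index is locally constant as a function of the difference $\Pi-\Pi'$.

(b) Let $W_p$, $0\leq p\leq1$, be a path of bounded selfadjoint Fredholm operators with invertible ends. Its spectral flow is invariant under homotopies with invertible ends. If $C_p$ is a path of invertible selfadjoint operators with $W_p-C_p$ compact, the spectral flow equals
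\begin{equation*}
 \ind\big(\Pi(W_1),\Pi(C_1)\big)-\ind\big(\Pi(W_0),\Pi(C_0)\big),
\end{equation*}
where $\Pi(\cdot)$ is the positive spectral projection; see \cite{Ph96}.

(c) Let $W_p$ be a path of Fredholm operators in a real Hilbert space, with invertible ends. There is a path of invertible operators $C_p$ with $W_p-C_p$ compact. The parity
\begin{equation*}
 \deg(W_0C_0^{-1})\deg(W_1C_1^{-1})\in\{\pm1\}
\end{equation*}
does not depend on this path and is invariant under homotopies with invertible ends \cite{FP91}. Here $\deg$ is the Leray--Schauder sign, that is, $-1$ raised to the total algebraic multiplicity of the negative eigenvalues. If all $W_p$ commute with a fixed complex structure, the $C_p$ can be chosen complex linear, and the parity is $+1$.

Next we introduce the phase of the Dirac operator and a Bott element. The Riesz transforms $r_j=\partial_j(-\Delta)^{-1/2}$ are real, skew-adjoint and commuting, and they commute with dilations and translations. The column $r=(r_1,\dots,r_n)^\top$ satisfies $r^*r=1$ and $rr^*=\Gamma$. The commutators $[r_j,\psi]$ are compact for $\psi\in C_c^\infty(\dR^n)$. We define a space $\cH$, constant unitaries $\gamma_j$ and a unitary multiplication operator $v$ as follows.

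\begin{itemize}
\item For even $n$ let $\cH=L^2(\dR^n;\dC^N\otimes\dC^{N'})$ with $N=2^{n/2-1}$. Let $\gamma_1=1$, and let $\gamma_2,\dots,\gamma_n$ be anticommuting skew-adjoint unitaries on $\dC^N$. Let $v=2e-1$, where $e(x)$ is a smooth family of orthogonal projections in some $\dC^{N'}$ which is constant for $|x|\geq1$ and represents the Bott generator. For $n=2$ this means that $\gamma_2=i$ and that $e$ is a map of degree one onto the sphere of rank one projections in $\dC^2$.
\item For $n=3$ let $\cH$ be the real Hilbert space $L^2(\dR^3;\dH)$ of quaternion valued functions. Let the $\gamma_j$ be the left multiplications by the three imaginary units. Let $v$ be the right multiplication by a smooth map of degree one into the unit quaternions which equals $1$ for $|x|\geq1$.
\end{itemize}

In both cases $v$ commutes with the $\gamma_j$, and we write $v_\infty$ for its value at infinity. The operator $U=\sum_j\gamma_jr_j$ is unitary, and for $n=3$ it is also selfadjoint. By the index theorem \cite{A68,HR00}, the Dirac operator pairs with the Bott element to $\pm1$:
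\begin{equation}\label{bott}
 \begin{aligned}
 \ind(e,U^*eU)&=\pm1&&\text{for even }n,\\
 \ind(\Pi,v\Pi v^*)&=\pm1&&\text{for }n=3,\quad\Pi=\tfrac12(1+U).
 \end{aligned}
\end{equation}
Up to sign these are the Fredholm indices of $eUe$ in $\ran e$ and of $\Pi v\Pi$ in $\ran\Pi$. To bring the second line into its usual form, complexify $\dH$ to $\dC^2\otimes\dC^2$. Then $U$ has the symbol $\sigma\cdot\xi/|\xi|$ in the first factor, with the Pauli matrices $\sigma$, and $v$ is a map of degree $\pm1$ into $SU(2)$ in the second.

\begin{theorem}\label{index}
Let $n$ be even or $n=3$, and let $x_0\in\Sigma$. Then some contrast $\kappa\in[1/(n-1),n-1]$ is critical at $x_0$. In particular, for $n=2$ the contrast $\kappa=1$ is critical at every point of $\Sigma$, and $\cA_1$ is not Fredholm for any measurable partition.
\end{theorem}

\begin{proof}
Let $\chi$ be the indicator function of $\Omega_-$ in $\dR^n$. Then $\varepsilon_\kappa=(1+\kappa)(s-\chi)$ with $s=1/(1+\kappa)$, and the contrasts in question correspond to $s\in I=[1/n,1-1/n]$. We assume that none of them is critical at $x_0$ and derive a contradiction in five steps. Put
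\begin{equation*}
 S=r^*\chi r=\sum_jr_j^*\chi r_j,\qquad0\leq S\leq1.
\end{equation*}
This scalar operator acts componentwise in $\cH$.

\smallskip\noindent
{\it Step 1. A local spectral gap.} Since $I$ is compact and $\|\Gamma_\Omega f\|\leq\|\Gamma f\|$, there are a ball $B_0\Subset\Omega$ centred at $x_0$ and a constant $C$ such that
\begin{equation}\label{apriori}
 \|\nabla u\|\leq C\|\Gamma(\chi-s)\nabla u\|,\qquad u\in H^1_0(B_0),\ s\in I.
\end{equation}
Let $\psi\in C_c^\infty(B_0)$ be real and let $f_k\rightharpoonup0$ in $L^2(\dR^n)$. On $B_0$ write $rf_k=\nabla\varphi_k$ with $\varphi_k$ of mean zero. Then $\varphi_k\to0$ in $L^2(B_0)$, so $\nabla(\psi\varphi_k)=\psi rf_k+o(1)$. Inserting $\psi\varphi_k$ in \eqref{apriori} and using the compactness of $[r_j,\psi]$, we obtain
\begin{equation*}
 \|\psi f_k\|\leq C\|\psi(S-s)f_k\|+o(1).
\end{equation*}
In the Calkin algebra $\psi$ and $S$ commute, and this estimate says that $\psi^2\big(C^2(S-s)^2-1\big)\geq0$ there. It follows that $\psi F(S)$ is compact for every continuous $F$ supported in $\{\dist(\cdot,I)<1/C\}$.

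Let $\mathfrak A$ be the $C^*$-algebra in $\cH$ (real for $n=3$) generated by $\chi$, the $r_j$ and the $\gamma_j$. Its elements commute with $C_c^\infty$-functions modulo compact operators. Therefore
\begin{equation*}
 \mathfrak I=\{Y\in\mathfrak A:\psi Y\text{ is compact for all }\psi\in C_c^\infty(B_0)\}
\end{equation*}
is a closed ideal. We have shown that, for some $\mu\in(0,1/n)$, the spectrum of $S$ in $\mathfrak A/\mathfrak I$ does not meet $[1/n-\mu,1-1/n+\mu]$. Choose a continuous $g:\dR\to[0,1]$ which is $0$ to the left and $1$ to the right of this interval. Then $P=g(S)$ is a projection modulo $\mathfrak I$.

\smallskip\noindent
{\it Step 2. A homotopy of projections.} Let $U_+=U$, $U_-=U^*$ and $Q^\pm=U_\pm^*\chi U_\pm$. The Cauchy--Schwarz inequality gives $\|\chi U_\pm f\|^2\leq n\sum_j\|\chi r_jf\|^2$, and likewise for $1-\chi$. Thus
\begin{equation}\label{key}
 Q^\pm\leq nS,\qquad1-Q^\pm\leq n(1-S).
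\end{equation}
In $\mathfrak A/\mathfrak I$ this implies $(1-P)Q^\pm(1-P)\leq1-n\mu$ and $P(1-Q^\pm)P\leq1-n\mu$, and hence $\|P-Q^\pm\|^2\leq1-n\mu$. For $0\leq\lambda\leq1$ we obtain, again in the quotient,
\begin{equation*}
 \big((1-\lambda)P+\lambda Q^\pm-\tfrac12\big)^2=\tfrac14-\lambda(1-\lambda)(P-Q^\pm)^2\geq n\mu/4.
\end{equation*}
Choose a continuous $\tilde g:\dR\to[0,1]$ which is $0$ below $(1-\sqrt{n\mu})/2$ and $1$ above $(1+\sqrt{n\mu})/2$, and set
\begin{equation*}
 Q_{\pm\lambda}=\tilde g\big((1-\lambda)P+\lambda Q^\pm\big),\qquad0\leq\lambda\leq1.
\end{equation*}
Then $Q_\lambda^2-Q_\lambda\in\mathfrak I$ for all $\lambda\in[-1,1]$, we have $Q_{\pm1}=Q^\pm$, and $Q_0$ is a function of $S$.

\smallskip\noindent
{\it Step 3. A family of Fredholm operators.} Let $d=v-v_\infty$. For a ball $B=B(x,\varrho)\Subset B_0$ put $d_B(y)=d((y-x)/\varrho)$ and
\begin{equation*}
 W(B,\lambda)=v_\infty+\tfrac12(Q_\lambda d_B+d_BQ_\lambda),\qquad
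 C_\pm(B)=U_\pm^*(v_\infty+\chi d_B)U_\pm.
\end{equation*}
Both depend continuously on their arguments, and both are selfadjoint for even $n$. The operators $C_\pm(B)$ are unitary, because $\chi$ takes only the values $0$ and $1$. Since $v$ and $v_\infty$ are unitary and $v_\infty$ commutes with $\mathfrak A$, we have
\begin{equation}\label{WW}
 W^*W-1=(Q_\lambda^2-Q_\lambda)d_B^*d_B+\cdots,\qquad WW^*-1=(Q_\lambda^2-Q_\lambda)d_Bd_B^*+\cdots,
\end{equation}
where each omitted term contains a factor $[Q_\lambda,d_B]$ or $[Q_\lambda,d_B^*]$. All these terms are compact, so $W(B,\lambda)$ is Fredholm. The difference
\begin{equation}\label{WC}
 W(B,\pm1)-C_\pm(B)=U_\pm^*\chi[U_\pm,d_B]+\tfrac12[d_B,Q^\pm]
\end{equation}
is compact as well.

\smallskip\noindent
{\it Step 4. Small balls at density points.} Let $x\in B_0$ be a Lebesgue point of $\chi$ with value $\chi_0\in\{0,1\}$, let $B=B(x,\varrho)$, and let $\varrho\to0$. We conjugate all operators by the unitary rescaling which takes $B$ to the unit ball. This fixes the $r_j$, turns $d_B$ into $d$, and turns $\chi$ into projections $\chi_\varrho$ which converge strongly to the constant $\chi_0$.

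The operator $Q_\lambda$ can be approximated in norm, uniformly in $\lambda$ and in the indicator function, by noncommutative polynomials in $\chi_\varrho$, $r_j$, $\gamma_j$. The commutator of such a polynomial with $d$ is a sum of terms $Y_\varrho[r_j,d]Y'_\varrho$. The middle factor is a fixed compact operator, and the outer factors converge strongly together with their adjoints. These terms therefore converge in norm. For the constant indicator $\chi_0$ the construction of Step 2 gives $Q_\lambda=\chi_0$, which commutes with $d$. Consequently $\|[Q_\lambda,d_B]\|\to0$ uniformly in $\lambda$.

Before rescaling, let $\psi\in C_c^\infty(B_0)$ equal $1$ near $x$. Then $(Q_\lambda^2-Q_\lambda)\psi$ is a continuous family of compact operators, so also $\|(Q_\lambda^2-Q_\lambda)1_B\|\to0$ uniformly in $\lambda$. From \eqref{WW} and \eqref{WC} we conclude that, in norm and after rescaling,
\begin{equation}\label{limits}
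 \begin{gathered}
 W^*W\to1\quad\text{and}\quad WW^*\to1\qquad\text{uniformly in }\lambda,\\
 W(B,\pm1)-C_\pm(B)\to\chi_0\,(v-U_\pm^*vU_\pm).
 \end{gathered}
\end{equation}

\smallskip\noindent
{\it Step 5. The contradiction.} As $x_0\in\Sigma$, the ball $B_0$ contains a Lebesgue point $x^0$ with value $0$ and a Lebesgue point $x^1$ with value $1$. Let $B^p=B((1-p)x^0+px^1,\varrho)$, $0\leq p\leq1$, with $\varrho$ small. By \eqref{limits}, the paths $p\mapsto W(B^p,\lambda)$ form a homotopy with invertible ends.

Let $n$ be even. At the ends $W$ is selfadjoint and $W^2\to1$. So \eqref{limits} shows that $\Pi(W(B^p,\pm1))-\Pi(C_\pm(B^p))$ tends in norm to $0$ for $p=0$, and to $e-U_\pm^*eU_\pm$ for $p=1$. By (a) and (b), the spectral flow at $\lambda=\pm1$ equals $\ind(e,U_\pm^*eU_\pm)$ when $\varrho$ is small. These two numbers are nonzero by \eqref{bott}, and they have opposite signs, since
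\begin{equation*}
 \ind(e,UeU^*)=\ind(U^*eU,e)=-\ind(e,U^*eU).
\end{equation*}
This contradicts homotopy invariance.

Let $n=3$. The operators $W(B^p,0)$ commute with the complex structure $\gamma_1$, so the parity at $\lambda=0$ is $+1$. At $\lambda=1$ we compute it with the path $C_+(B^p)$. By \eqref{limits} and the strong convergence of $C_+$, the operator $WC_+^{-1}=1+(W-C_+)C_+^*$ tends in norm to $1$ for $p=0$, and to $vUv^*U$ for $p=1$. The last operator is orthogonal, so $-1$ is its only possible negative eigenvalue. The multiplicity is
\begin{equation*}
 \dim\ker(U+vUv^*)=\dim\ker(\Pi-v\Pi v^*-1)+\dim\ker(\Pi-v\Pi v^*+1),
\end{equation*}
which is odd by \eqref{bott}. Hence the parity at $\lambda=1$ is $-1$, again a contradiction.
\end{proof}

Critical contrasts are resonant in the usual physical sense. For $\eta>0$ replace $-\kappa$ by $-\kappa+i\eta$ in \eqref{A}. By the Lax--Milgram lemma the equation $\cA_{\kappa-i\eta}u_\eta=f$ is uniquely solvable, and $\eta\int_{\Omega_-}|\nabla u_\eta|^2$ is the dissipated power.

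\begin{corollary}
Let $\kappa$ be as in Theorem~\ref{index}, so that $\kappa=1$ for $n=2$. Then
\begin{equation*}
 \limsup_{\eta\to0}\ \eta\int_{\Omega_-}|\nabla u_\eta|^2=\infty
\end{equation*}
for all $f$ in a residual subset of $H^{-1}(\Omega)$.
\end{corollary}

\begin{proof}
A singular sequence satisfies $\int\varepsilon_\kappa|\nabla u_k|^2\to0$, and hence $\|\nabla u_k\|^2_{L^2(\Omega_-)}\to1/(1+\kappa)$. Moreover $\|\cA_{\kappa-i\eta}u_k\|_{H^{-1}}\leq\eta\|\nabla u_k\|_{L^2(\Omega_-)}+o(1)$. So the map $f\mapsto\sqrt\eta\,\nabla u_\eta|_{\Omega_-}$ has norm at least $\eta^{-1/2}$, and the uniform boundedness principle applies.
\end{proof}

\section{An auxiliary third material}\label{Sec.aux}

From now on $n\geq3$, and $D$, $D_h$, $J$ are as in Section~\ref{Sec.loc}. We shall separate the values $\pm1$ by a material with a coefficient $b>1$. The key point is that this material can be replaced by a suspension of particles with coefficients $\pm1$ in itself, and that the replacement \emph{reduces} errors in the value $b$.

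We start with the choice of the particles and of the constants. For an ellipsoid $E$ the operator $1_E\Gamma1_E$ acts on constant fields as a constant matrix of trace one. Its eigenvalues are the depolarization factors; see, e.g., \cite{M02}. They all equal $1/n$ for a ball, and the axial factor of an oblate spheroid takes every value in $(1/n,1)$. Let $E_1,\dots,E_n$ be congruent spheroids of volume one, centred at $0$, with the $n$ coordinate axes as axes of symmetry, and with axial and transversal factors
\begin{equation*}
 L=\frac12+\frac1{4n},\qquad L'=\frac{1-L}{n-1}<\frac14.
\end{equation*}
Let $E_0$ be a ball centred at $0$, of a volume $\nu$ to be chosen. If the spheroids have the coefficient $c_-$, the ball has the coefficient $c_+$, and the background is $\beta$, then the total polarizability of the particles is
\begin{equation}\label{alpha}
 \alpha(\beta,c_-,c_+)=\frac{\beta V_-}{\beta+LV_-}+\frac{(n-1)\beta V_-}{\beta+L'V_-}+\frac{\nu\beta V_+}{\beta+V_+/n},\qquad V_\pm=c_\pm-\beta.
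\end{equation}
In particular $\alpha(\beta,-1,1)=p(\beta)-\nu q(\beta)$, where
\begin{equation*}
 p(\beta)=\beta(1+\beta)\Big(\frac1{L(1+\beta)-\beta}-\frac{n-1}{\beta-L'(1+\beta)}\Big),\qquad
 q(\beta)=\frac{n\beta(\beta-1)}{1+(n-1)\beta}.
\end{equation*}
The function $p$ is smooth near $1$, and $p(1)>2\big(2n-2(n-1)\big)>0$. (In the plane $p(1)=0$ for every $L\neq1/2$.) As $q$ has a simple zero at $1$, we have $p/q>0$ and $(p/q)'<0$ immediately to the right of $1$. We make the following choices, in this order.

\begin{itemize}
\item Fix $b>1$ in this range such that the three coefficients in Proposition~\ref{models}, with the ellipsoid $E_1$, are well posed for $\beta=b$. Put $\nu=p(b)/q(b)$.
\item Fix $\delta\in(0,1/2)$ which is smaller than $m(\cdot)$ for these three coefficients, and so small that $p-\nu q$ is positive at $b-\delta$ and negative at $b+\delta$.
\item Fix $\delta_0\in(0,\delta)$ so small that $\alpha_t=\alpha(b+t\delta,-1+t\delta_0,1+t\delta_0)$ satisfies
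\begin{equation}\label{signs}
 \alpha_1<0<\alpha_{-1}.
\end{equation}
\end{itemize}

For $t\in[-1,1]$ the three models stay well posed when the values $-1,b,1$ are replaced by
\begin{equation}\label{values}
 -1+t\delta_0,\qquad b+t\delta,\qquad1+t\delta_0.
\end{equation}

Fix distinct points $y_0,\dots,y_n\in(0,1)^n$. For $\Lambda\subset\dZ^n$ and small $\rho>0$ consider the particles $z+y_j+\rho E_j$ with $z\in\Lambda$ and $0\leq j\leq n$. Let $c_t^\Lambda$ be the coefficient on $\dR^n$ which takes the three values \eqref{values} on the spheroids, in the background and on the balls, respectively. For $\Lambda=\dZ^n$ we write $c_t$ and also regard it as a function on $\dT$.

\begin{lemma}\label{dilute}
If $\rho$ is sufficiently small, the following hold for all $t\in[-1,1]$.
\begin{itemize}
\item[{\rm (i)}] The numbers $m(c_t^\Lambda)$ have a positive lower bound which is independent of the finite set $\Lambda$.
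\item[{\rm (ii)}] For every $\xi\in\dR^n$ there is a unique field $f_\xi\in\xi+\ran\Gamma_\dT$ with $\Div(c_tf_\xi)=0$. The matrix defined by $F_t\xi=\int_\dT c_tf_\xi$ satisfies $|F_t-bI|\leq\delta$ in the operator norm.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be one of these coefficients, let $\beta=b+t\delta$ and $V=c-\beta$, and let $B=\bigcup_iB_i$ be the union of the particles. The operator $\beta+\Gamma V$ is triangular with respect to $\ran\Gamma\oplus\ker\Gamma$, with diagonal entries $T_c$ and $\beta$. It is also triangular with respect to $L^2(B)^n\oplus L^2(\dR^n\setminus B)^n$, with diagonal entries $\beta+1_B\Gamma V$ and $\beta$. So $T_c$ is invertible if and only if $\beta+1_B\Gamma V$ is invertible in $L^2(B)^n$, and the norms of the inverses control each other. The same holds on $\dT$.

A single particle is well posed, by the choice of $\delta$ for a spheroid and by positivity for a ball. Thus the operators $\beta+1_{B_i}\Gamma1_{B_i}V$ in $L^2(B_i)^n$ have inverses bounded uniformly in $i$, $\rho$ and $t$. In particular the denominators in $\alpha_t$ do not vanish, and $\alpha_t$ is continuous in $t$. We claim that
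\begin{equation}\label{block}
 \Big\|1_B\Gamma1_B-\bigoplus_i1_{B_i}\Gamma1_{B_i}\Big\|\leq C\rho^n
\end{equation}
uniformly in $\Lambda$, and that the same bound holds on the torus with $1_B\Gamma_\dT1_B$ as the first term.

Let $d$ be the least distance between distinct points of $\dZ^n+\{y_0,\dots,y_n\}$, and let each particle lie within distance $d/8$ of its centre. Let $M$ be the convolution with a smooth radial function $\phi$ of integral one, supported in $|x|\leq d/8$. The kernel of $\Gamma$ is harmonic away from the origin. By the mean value property, $1_B\Gamma1_B$ and $1_BM\Gamma M1_B$ have the same off-diagonal blocks. The functions $M1_{B_i}f$ have disjoint supports, so $\|M1_B\|^2\leq\|\phi\|_2^2\max_i|B_i|\leq C\rho^n$. This proves \eqref{block}. On the torus, the kernel of $\Gamma_\dT$ is smooth away from the origin, and near the origin it differs from that of $\Gamma$ by a smooth function. So the difference in question has a uniformly bounded kernel on $B\times B$, and $|B|\leq C\rho^n$.

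A Neumann series now gives (i), as well as the invertibility of $T_{c_t}$ on $\dT$. The cell field is $f_\xi=\beta(\beta+\Gamma_\dT V)^{-1}\xi$. By \eqref{block}, its restriction to $B$ differs by $O(\rho^{3n/2})|\xi|$ in $L^2(B)^n$ from the field which equals $\beta(\beta+V\mathsf L_i)^{-1}\xi$ on $B_i$. Here $\mathsf L_i$ is the depolarization matrix of $B_i$. Therefore
\begin{equation*}
 F_t\xi=\beta\xi+\int_BVf_\xi=(b+t\delta+\rho^n\alpha_t)\xi+O(\rho^{2n})|\xi|,
\end{equation*}
uniformly in $t$. By \eqref{signs} there are $t_0\in(0,1)$ and $\sigma>0$ with $\alpha_t\sgn t\leq-\sigma$ for $t_0\leq|t|\leq1$. For these $t$ and small $\rho$ we get $|F_t-bI|\leq\delta-\sigma\rho^n+C\rho^{2n}\leq\delta$. For $|t|\leq t_0$ we get $|F_t-bI|\leq t_0\delta+C\rho^n\leq\delta$.
\end{proof}

We fix such a $\rho$, small enough that the closed particles $y_j+\rho\overline{E_j}$ are disjoint and lie in $(0,1)^n$. No constant will be changed after this point.

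A \emph{configuration} is a triple $X=(X_-,X_0,X_+)$, where $X_0\Subset\Omega$ is a connected smooth domain and each of the finitely many components of $\Omega\setminus\overline{X_0}$ is assigned to either $X_-$ or $X_+$. Let $a_t$ take the values \eqref{values} on $X_-$, $X_0$, $X_+$. Then $a_t=a_0+tw$, where $w=\delta$ on $X_0$ and $w=\delta_0$ elsewhere. We call $X$ \emph{stable} if $a_t$ is well posed on $\Omega$ for all $t\in[-1,1]$. By the choice of $\delta$, the configuration with $X_-=D$ and $X_0=D_h$ is stable. Stability is a qualitative property, but it implies a bound which does not depend on the configuration.

\begin{lemma}\label{robust}
If $X$ is stable, then $m(a_0)\geq\delta_0$. Moreover, if $\mathsf P$ is a measurable matrix function with $|\mathsf P|\leq w$, and $u\in H^1_0(\Omega)$ satisfies $\Div((a_0+\mathsf P)\nabla u)=0$, then $u=0$.
\end{lemma}

\begin{proof}
The operator $\cG=T_{a_0}^{-1}\Gamma_\Omega$ is selfadjoint in $L^2(\Omega)^n$, and $T_{a_t}=T_{a_0}(1+t\cG w)$ on $\ran\Gamma_\Omega$. Hence $1+tw^{1/2}\cG w^{1/2}$ is invertible for all $t\in[-1,1]$. By selfadjointness,
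\begin{equation*}
 \|w^{1/2}\cG w^{1/2}\|<1.
\end{equation*}
As $w\geq\delta_0$, this gives $\|\cG\|\leq1/\delta_0$. In the second assertion $f=w^{1/2}\nabla u$ satisfies $f=-(w^{1/2}\cG w^{1/2})\,w^{-1}\mathsf Pf$, so $f=0$.
\end{proof}

We shall modify configurations in two ways. Both rely on the following criterion.

\begin{lemma}\label{surgery}
Let $X$ be stable and let $K\subset\Omega$ be compact. Let $X^k$ be configurations whose coefficients $a_t^k$ agree with $a_t$ outside any given neighbourhood of $K$ for large $k$. Assume the following for each $t\in[-1,1]$.
\begin{itemize}
\item[{\rm (i)}] The sequence $(a_t^k)$ is regular at every point of $K$.
\item[{\rm (ii)}] If $u_k\rightharpoonup u$ in $H^1_0(\Omega)$ and $\Div(a_t^k\nabla u_k)\to0$ in $H^{-1}(\Omega)$ along a subsequence, then along it $a_t^k\nabla u_k\rightharpoonup(a_0+\mathsf P)\nabla u$ for some $\mathsf P$ with $|\mathsf P|\leq w$.
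\end{itemize}
Then $X^k$ is stable for large $k$.
\end{lemma}

\begin{proof}
Otherwise there are, along a subsequence, numbers $t_k\to t$ with $m(a_{t_k}^k)=0$. Then $m(a_t^k)\to0$, so there are $u_k$ with $\|\nabla u_k\|=1$ and $\Gamma_\Omega a_t^k\nabla u_k\to0$. We may assume that $u_k\rightharpoonup u$. By (ii) and Lemma~\ref{robust} we have $u=0$ and $a_t^k\nabla u_k\rightharpoonup0$. By (i) and Lemma~\ref{loc}, $\nabla u_k\to0$ in $L^2$ on a neighbourhood of $K$. Hence $(a_t^k-a_t)\nabla u_k\to0$ and $T_{a_t}\nabla u_k\to0$, which contradicts the stability of $X$.
\end{proof}

\begin{proposition}\label{step}
Let $\vartheta=\rho^n(n+\nu)/2$. For every stable configuration $X$ there is a stable configuration $X'$ such that $X_\pm\subset X'_\pm$, both sets $X'_\pm$ are connected, and $|X_0'|\leq(1-\vartheta)|X_0|$.
\end{proposition}

\begin{proof}
{\it Step 1. Inserting particles.} Let $K\subset X_0$ be a finite union of closed dyadic cubes with $|K|\geq|X_0|/2$. For large $k$ divide $K$ into dyadic cubes of side $2^{-k}$, and place a scaled copy of the $n+1$ particles in each of them. Add the spheroids to $X_-$ and the balls to $X_+$. This gives a configuration $X^k$ with $|X_0^k|\leq(1-\vartheta)|X_0|$.

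We check the assumptions of Lemma~\ref{surgery}. On $X_0$ we have $a_t^k(x)=c_t^\Lambda(2^kx)$ for a finite set $\Lambda=\Lambda(k)$, so (i) follows from Lemma~\ref{dilute}\,(i). For (ii), let $j$ be a weak limit point of $a_t^k\nabla u_k$. Outside $K$ we have $j=a_t\nabla u$. In the interior of $K$,
\begin{equation*}
 a_t^k\nabla u_k\cdot f_\xi(2^k\cdot)=\nabla u_k\cdot(c_tf_\xi)(2^k\cdot).
\end{equation*}
The fields $f_\xi(2^k\cdot)$ are curl free and converge weakly to $\xi$. The fields $(c_tf_\xi)(2^k\cdot)$ are divergence free and converge weakly to $F_t\xi$. The div-curl lemma \cite{Mu78}, applied to both sides, gives $j\cdot\xi=\nabla u\cdot F_t\xi$. So (ii) holds with $\mathsf P=F_t^\top-bI$ on $K$ and $\mathsf P=twI$ elsewhere, by Lemma~\ref{dilute}\,(ii). Thus $X^k$ is stable for large $k$.

\smallskip\noindent
{\it Step 2. Joining components.} Let $X$ now be any stable configuration, and consider two components of $X_-$, or two components of $X_+$. Since $X_0$ is connected, they can be joined through $X_0$ by a smooth embedded arc $K$, of length $\ell$ say, which meets $\partial X_0$ only at its ends, and there orthogonally. Take tubular coordinates given by an orthonormal frame along $K$, and flatten $\partial X_0$ at the two ends. This yields a diffeomorphism $\Psi$ from a neighbourhood of the segment $\{0\}\times[0,\ell]$ onto a neighbourhood of $K$. Its differential is orthogonal along the segment, and $X_0$ corresponds to $0<x_n<\ell$.

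For small $\tau>0$ join the two components by the wire which in these coordinates is $\tau J$ near $x_n=0$, the mirror image of $\tau J$ near $x_n=\ell$, and $\tau Z$ in between. The rest of $X_0$ is smooth, and it is connected since $n\geq3$. So we obtain a configuration with one component fewer. We apply Lemma~\ref{surgery} with $\tau=1/k$. The coefficients converge boundedly almost everywhere to $a_t$, which gives (ii) with $\mathsf P=twI$. For a wire in $X_+$ the coefficients are at least $1/2$ near $K$, and (i) is clear. For a wire in $X_-$, near each point of the segment $a_t^k\circ\Psi$ is a dilated, and possibly reflected, copy of the model (iii) of Proposition~\ref{models} with the values \eqref{values}. So (i) holds in this case too, and the new configuration is stable for small $\tau$.

Applying Step 1 once and then Step 2 finitely many times proves the proposition.
\end{proof}

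\section{A well-posed critical interface and its selfadjoint operator}\label{Sec.main}

We can now remove the third material completely.

\begin{theorem}\label{main}
Let $n\geq3$, let $D\Subset\Omega$ be a smooth domain with connected boundary, and let $h>0$. Then there are disjoint connected open sets $\Omega_\pm\subset\Omega$ and $\delta_0>0$ such that the following hold.
\begin{itemize}
\item[{\rm (i)}] The set $\Sigma=\Omega\setminus(\Omega_+\cup\Omega_-)$ is the common boundary of $\Omega_\pm$ in $\Omega$. It has measure zero and lies within distance $h$ of $\partial D$, and $D\subset\Omega_-\Subset\Omega$.
\item[{\rm (ii)}] The operator $\cA_1=-\Div\sgn\nabla$ is an isomorphism from $H^1_0(\Omega)$ onto $H^{-1}(\Omega)$. More generally, $\cA_\kappa$ is an isomorphism for all $\kappa\in\dC$ with $|\kappa-1|<\delta_0$, and $\|\cA_\kappa^{-1}\|\leq(\delta_0-|\kappa-1|)^{-1}$.
\end{itemize}
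\end{theorem}

\begin{proof}
We may take $h$ as small as in Section~\ref{Sec.loc}. Start from the stable configuration with $X_-=D$ and $X_0=D_h$, and iterate Proposition~\ref{step}. This gives stable configurations $X^j$, $j\geq1$, such that the sets $X_\pm^j$ are connected and increasing, and $|X_0^j|\leq(1-\vartheta)^j|D_h|$. The unions $Y_\pm=\bigcup_jX_\pm^j$ are disjoint, open and connected, and together they have full measure in $\Omega$. Let $\Omega_\pm$ be the interior of the closure of $Y_\pm$ in $\Omega$. These sets are again disjoint, open and connected, and they differ from $Y_\pm$ by null sets. A point of $\Omega$ outside the closure of one of them belongs to the other. Hence $\Sigma$ is their common boundary. It is contained in $\overline{D_h}$, and (i) follows.

The coefficients $a_0^j$ of $X^j$ converge boundedly and almost everywhere to $\varepsilon_1=\sgn$. By Lemma~\ref{robust}, for every $u\in H^1_0(\Omega)$,
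\begin{equation*}
 \|\Gamma_\Omega(\sgn\nabla u)\|=\lim_{j\to\infty}\|\Gamma_\Omega(a_0^j\nabla u)\|\geq\delta_0\|\nabla u\|.
\end{equation*}
So the selfadjoint operator $T_{\sgn}$ is invertible and $\|\cA_1^{-1}\|\leq1/\delta_0$. Since $\|\cA_\kappa-\cA_1\|\leq|\kappa-1|$, a Neumann series gives the rest of (ii).
\end{proof}

For this geometry the definition of the operator that is normally reserved for noncritical contrasts can be used at $\kappa=1$ as well. In the last theorem, real $\kappa\neq1$ gives the noncritical approximations and $\kappa=1-i\eta$ gives the lossy ones, both of which were considered on the rectangle in \cite{BK18}.

\begin{theorem}
Let $\Omega_\pm$ and $\delta_0$ be as in Theorem~\ref{main}. For $|\kappa-1|<\delta_0$ define in $L^2(\Omega)$
\begin{equation*}
 A_\kappa u=\cA_\kappa u,\qquad\dom A_\kappa=\{u\in H^1_0(\Omega):\cA_\kappa u\in L^2(\Omega)\}.
\end{equation*}
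Then $A_1$ is selfadjoint with compact resolvent, $0\notin\sigma(A_1)$, and the eigenvalues of $A_1$ accumulate at both $+\infty$ and $-\infty$. The inverses $A_\kappa^{-1}$ are compact and holomorphic in $\kappa$, and
\begin{equation}\label{rate}
 \|\cA_\kappa^{-1}-\cA_1^{-1}\|_{H^{-1}\to H^1_0}\leq\frac{|\kappa-1|}{\delta_0(\delta_0-|\kappa-1|)}.
\end{equation}
In particular, $A_\kappa\to A_1$ in the norm resolvent sense as $\kappa\to1$, and for every source in $H^{-1}(\Omega)$ the power dissipated at $\kappa=1-i\eta$ is $O(\eta)$.
\end{theorem}

\begin{proof}
Let $\iota:H^1_0(\Omega)\to L^2(\Omega)$ be the embedding, which is compact, and let $\iota^*:L^2(\Omega)\to H^{-1}(\Omega)$ be the dual embedding. Then $A_\kappa^{-1}=\iota\cA_\kappa^{-1}\iota^*$ is compact, injective and holomorphic in $\kappa$. For $\kappa=1$ it is selfadjoint, and hence so is $A_1$. On $C_c^\infty(\Omega_\pm)\subset\dom A_1$ we have $(A_1u,u)=\pm\|\nabla u\|^2$, so $A_1$ is unbounded from above and from below. Finally, \eqref{rate} follows from Theorem~\ref{main}\,(ii) and the identity $\cA_\kappa^{-1}-\cA_1^{-1}=\cA_\kappa^{-1}(\cA_1-\cA_\kappa)\cA_1^{-1}$. It implies the last two assertions.
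\end{proof}

\end{document}
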